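# Algorithmic Transport from Product Distributions at Nearly Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to turn a sample $x\sim\mu$ into a nearby sample $y\sim\nu$ in time polynomial in the dimension $n$. For a product $\mu$ and a sequentially samplable $\nu$, Beigi, Etesami, Mahmoody and Najafi approach the cost of the best *online* transport. This can exceed the optimal cost $T(\mu,\nu)$ by an unbounded factor. Our main result replaces the online cost by $T(\mu,\nu)$. Suppose $\mathrm{KL}(\nu,\mu)\le K$ and the coordinates satisfy a sublinear transport-entropy inequality and mild regularity conditions. In time $(ne^K)^{\mathrm{poly}(1/\gamma)}$ we output an exact sample of $\nu$, at cost $T(\mu,\nu)$ plus a $\gamma$ fraction of the transport-entropy bound. This covers Hamming cost, and Gaussians under $\ell_p^p$ for $p<2$. We also prove the following.

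- For every fixed $\gamma$, the standard Gaussian $\Phi^n$ can be transported to $\Phi^n|\mathcal S$, where $\mathcal S$ has measure at least $\varepsilon$, in time $\mathrm{poly}(n/\varepsilon)$ and at $\ell_2^2$ cost within $\gamma\ln(1/\varepsilon)$ of the optimum for that set.
- Under Hamming cost, $\exp(\Omega(K/\gamma^2))$ queries are necessary. So for small fixed $\gamma$, polynomial time is possible exactly when $K=O(\log n)$.

## 1 Introduction

The optimal transport cost $T(\mu,\nu)$ is the least expected cost of a coupling of $\mu$ and $\nu$. Beigi, Etesami, Mahmoody and Najafi [6] asked for an algorithm that receives $x\sim\mu$, runs in time polynomial in the dimension, and returns $y\sim\nu$ at small or optimal cost.

**Online Transport.** The main theorem of [6] treats a product $\mu$, a cost that is a sum over coordinates, and a target with a *sequential sampler*. Such a sampler draws $y_i$ given any prefix $y_{<i}$ in the support. Their algorithm approaches the Knothe–Rosenblatt cost

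$$\Delta(\mu,\nu)=\mathbb E_{y\sim\nu}\sum_i T(\mu_i,\ \nu_i|y_{<i}).$$

They show that this is optimal among algorithms that choose $y_i$ before reading $x_{i+1}$.

Other algorithms can do much better. Let $\nu$ be $\Phi^n$ conditioned on $\prod_i y_i>0$, with cost $\ell_2^2$. Then $\Delta$ is a positive constant, all of it paid in the last coordinate. Changing the sign of the smallest coordinate when necessary costs $O(n^{-2})$.

**Other Related Work.** The computational concentration algorithm of [7] is also online, and its guarantee is the worst-case concentration bound. Computing $T(\mu,\nu)$ exactly is #P-hard even for a product source [19]. Total variation distance between autoregressive models is estimated in [15]. We know of no earlier polynomial-time algorithm that approaches $T(\mu,\nu)$ for general targets of bounded divergence.

### 1.1 Our Contributions

**Main Result: Nearly Optimal Transport from Products.** Suppose each coordinate satisfies $T(\mu_i,\sigma)\le \mathrm{KL}(\sigma,\mu_i)^\alpha$ with $\alpha<1$. If $\mathrm{KL}(\nu,\mu)\le K$, then $T\le\Delta\le n^{1-\alpha}K^\alpha$. With the same oracles as [6], Theorem 12 achieves cost

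$$T(\mu,\nu)+\gamma\, n^{1-\alpha}K^\alpha$$

in time $(ne^K)^{\mathrm{poly}(1/\gamma)}$. For every product distribution under Hamming cost, the error is $\gamma\sqrt{nK}$ and the time is also polynomial in the alphabet size. As in [6], the output distribution is exact and the transport can be reversed.

**The Gaussian Measure.** The bound $2\ln(1/\varepsilon)$ of [6] for transporting $\Phi^n$ to $\Phi^n|\mathcal S$ is tight only for the worst sets. Theorem 13 achieves $T(\Phi^n,\Phi^n|\mathcal S)+\gamma\ln(1/\varepsilon)$ for each set, still in time $\mathrm{poly}(n/\varepsilon)$.

**Lower Bounds.** One would like a fully polynomial algorithm with no restriction on $K$. Theorem 14 rules this out: the exponential dependence on $K$ is necessary, and the exponent must grow with $1/\gamma$. It also shows that Theorem 12 is false for $\alpha=1$.

**Techniques.** An optimal transport can be carried out one coordinate at a time [4]. We show that a nearly optimal such sweep is described by an auxiliary coupling whose mutual information is only $O_\gamma(K)$. That coupling can be handled by sampling. We find a comparably good one by mirror descent, in a number of rounds independent of $n$ and $K$.

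We do not determine the best exponent as a function of $\gamma$. We also leave open the case $\alpha=1$ for non-Gaussian sources and targets of bounded density.

## 2 Basic Concepts

**Notation.** Throughout, $\mu=\mu_1\otimes\dots\otimes\mu_n$ and $c(x,y)=\sum_i c_i(x_i,y_i)$, where $c_i=d_i^p$ for metrics $d_i$ and $p\ge1$. Let $T^{\rm Em}_k(\mu_i)$ be the expected cost of transporting $\mu_i$ to the empirical distribution of $k$ of its samples. Constants in $O(\cdot)$ may depend on $p$ and $\alpha$.

**Computational Model.** As in [6], algorithms work with real numbers. A sampler call or an evaluation of $c_i$ takes one step.

**Definition 1 (Tame Source).** The pair $(\mu,c)$ is *$(\alpha,q)$-tame*, where $q\ge1$, if for every $i$:

1. $T(\mu_i,\sigma)\le \mathrm{KL}(\sigma,\mu_i)^\alpha$ for all $\sigma$;
2. $\mathbb E_{\mu_i}\exp c_i(x,o_i)\le2$ for some point $o_i$;
3. $T^{\rm Em}_k(\mu_i)\le\sqrt{q/k}$ for all $k$.

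The chain rule and Jensen's inequality then give $\Delta(\mu,\sigma)\le n^{1-\alpha}\mathrm{KL}(\sigma,\mu)^\alpha$.

After scaling the cost by a constant, every product on alphabets of size $q$ with bounded metrics is $(1/2,q)$-tame, by Pinsker's inequality. Likewise, $(\Phi^n,\ell_p^p)$ is $(p/2,O(1))$-tame for $1\le p\le2$ (Appendix A).

**Definition 2 (Partial Transport).** A *partial transport* is a pair of algorithms. One maps $x\sim\mu$ to some $y$ or fails, and the other maps $y\sim\nu$ to some $x$ or fails. Their successful runs must give the same sub-probability measure on pairs $(x,y)$. Its *cost* is the integral of $c$ against that measure. If it never fails, it is a *reversible transport*.

**Finite Spaces.** Let $\Omega=\mathbb Z_k^n$. We identify measures on $\mathbb Z_k$, $\Omega$ and $\Omega^2$ with their densities relative to the uniform distribution. Thus $1$ denotes the uniform distribution, and norms and inner products are taken with respect to it. Put

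$$D(\pi',\pi)=\mathbb E[\pi'\ln(\pi'/\pi)-\pi'+\pi],\qquad D(\pi)=D(\pi,1).$$

For probability measures, $D$ is the KL divergence. Fix $1\le K\le n$ and $0<\alpha<1$, and put

$$\kappa=K/n,\qquad \beta=\kappa^{(1-\alpha)/2},\qquad\text{so that}\qquad \beta^2n^{1-\alpha}K^\alpha=K .$$

**Definition 3 (Regular Cost).** A cost $\bar c_i$ on $\mathbb Z_k$ is *regular* if $\bar c_i\le\beta$, its $p$-th root is a pseudometric, and for all distributions $\sigma$ and all $\theta\in[4\beta,1]$,

$$T(1,\sigma)\le\theta D(\sigma)+O\big(\theta^{-\alpha/(1-\alpha)}\big)\kappa. \tag{1}$$

**Definition 4 (Sweep Cost).** Let $\pi$ be a nonnegative measure on pairs $(u,v)\in\Omega^2$. Its *hybrids* $\rho_0,\dots,\rho_n$ are the measures of $z_i=(v_{\le i},u_{>i})$. Let $a_i$ and $b_i$ be the conditional laws of $u_i$ and $v_i$ given the *context* $\omega_i=(v_{<i},u_{>i})$. The *sweep cost* of $\pi$ is

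$$J(\pi)=\sum_i\int T(a_i,b_i)\,d\pi .$$

The sweep cost depends only on the hybrids. Optimally coupling $a_i$ with $b_i$ in every context, for $i=1,\dots,n$, transports $\rho_0$ to $\rho_n$ at cost $J(\pi)$. This walk can also be run backwards. Its cost may be far smaller than the cost of $\pi$ itself.

Call $\pi$ *Markov* if it is a product of positive functions of $z_0,\dots,z_n$, one function for each. For Markov $\pi$ and any $\pi'$, with conditional laws $a_i',b_i'$,

$$\sum_i\int\big[D(a_i',a_i)+D(b_i',b_i)\big]\,d\pi'\le 2D(\pi',\pi). \tag{2}$$

Indeed, under $\pi$ the law of $v_i$ given $(u,v_{<i})$ is $b_i$. The chain rule in the order $u,v_1,\dots,v_n$ and convexity of KL bound the sum of the $b$-terms by $D(\pi',\pi)$. The order $v,u_n,\dots,u_1$ does the same for the $a$-terms.

## 3 Basic Tools

### 3.1 Completing a Partial Transport

The next lemma combines the rejection construction of maximal couplings [20] with the algorithm of [6].

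**Lemma 5 (Completion).** Assume Condition 3 of Definition 1. Consider a partial transport with failure probability $\eta$, and let $\mu',\nu'$ be the laws of the two inputs conditioned on failure. It extends to a reversible transport at additional cost

$$\eta\cdot O\big(\Delta(\mu,\mu')+\Delta(\mu,\nu')+1\big).$$

Suppose both directions, and the sequential sampler on prefixes of $y\sim\nu$, take expected time at most $\tau$. Then the extension takes expected time $\mathrm{poly}(n,q)\,\tau$.

*Proof.* On failure, transport $\mu'$ to $\mu$ and then $\mu$ to $\nu'$, using Theorem A.1 with $k=qn^2$. The reverse algorithm does the opposite. The triangle inequality gives the cost bound.

This needs sequential samplers for $\mu'$ and $\nu'$. For $\nu'$, repeatedly complete the given prefix to a sample of $\nu$ and run the backward algorithm. At the first failure, output the next coordinate.

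If $r$ is the failure probability given the prefix, this takes $1/r$ trials on average. The law of the prefix under $\nu'$ has density $r/\eta$ relative to its law under $\nu$. Hence a call takes expected time $O(n\tau/\eta)$. The same holds for $\mu'$. These calls are made only with probability $\eta$. ∎

### 3.2 A Finite Model

Assume $(\mu,c)$ is tame and $\mathrm{KL}(\nu,\mu)\le K$. Put $k=\lceil4^pqn^8\rceil$ and draw points $x_i^{(j)}\sim\mu_i$ for $j\in\mathbb Z_k$.

We *label* a value of coordinate $i$ using the matching device of [6]. Insert the value at a random position among $k-1$ fresh samples of $\mu_i$. Match these $k$ values optimally to the points $x_i^{(j)}$, and return the index of its partner.

Whatever the points are, the label vector of $x\sim\mu$ is uniform on $\Omega$. Let $f$ be the density of the label vector of $y\sim\nu$. Then $D(f)\le K$. Define

$$\tilde c_i=\min(\beta^2c_i,\beta),\qquad \tilde c=\sum_i\tilde c_i,\qquad \bar c_i(j,j')=\tilde c_i\big(x_i^{(j)},x_i^{(j')}\big).$$

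**Lemma 6 (Discretization).** Let $\kappa$ be smaller than a suitable constant.

1. With probability at least $1-1/n$ the points are *good*: every $\bar c_i$ is regular, and moving $x\sim\mu$ or $y\sim\nu$ to the points named by its labels has expected $\tilde c$-cost at most $3\beta K$.
2. Every measure on pairs with marginals at most $\mu$ and $\nu$ satisfies $\int\beta^2c\le\int\tilde c+O(\beta K)$.

*Proof.* Given the points, let $\delta_i$ be the expected $\tilde c_i$-cost between $x_i\sim\mu_i$ and its partner. Then $\mathbb E\delta_i\le2^pT_k^{\rm Em}(\mu_i)\le n^{-4}$. Since $\beta\kappa\ge n^{-2}$, with probability at least $1-1/n$ every $\delta_i\le\beta\kappa$. Assume this holds.

The labelling cost under $\mu$ is then at most $\beta K$. Apply the entropy inequality (Appendix A) to the labelling cost divided by $\beta$, a sum of terms in $[0,1]$. Under $\nu$ its mean is at most $K+\sum_i\ln(1+2\delta_i/\beta)\le3K$.

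To prove (1), let $\sigma'=\min(\sigma,2)+\mathbb E(\sigma-2)_+$. This is a probability density bounded by $3$. We have

$$(s-2)_+\le2(\sqrt s-1)^2,\qquad (\min(s,2)-1)^2\le6(\sqrt s-1)^2 .$$

So $\sigma'$ is within total variation $2D(\sigma)$ of $\sigma$, and $D(\sigma')\le\operatorname{Var}\sigma'\le6D(\sigma)$.

Reweight $\mu_i$ by the value of $\sigma'$ at the label. The result has divergence at most $D(\sigma')$ from $\mu_i$ and labelling cost at most $3\delta_i$. Condition 1 and the triangle inequality give

$$T(1,\sigma)\le2\beta D(\sigma)+3^{p-1}\big(4\delta_i+\kappa^{1-\alpha}(6D(\sigma))^\alpha\big).$$

Young's inequality now gives (1).

For Part 2, let $Z_i(x)$ equal $c_i(x,o_i)$ if this exceeds $\ell=1/(2^p\beta)$, and zero otherwise. Then

$$\beta^2c_i(x,y)\le\tilde c_i(x,y)+2^p\beta^2\big(Z_i(x)+Z_i(y)\big).$$

By Condition 2, $\mathbb E_{\mu_i}e^{Z_i/2}\le1+2e^{-\ell/2}\le1+\kappa$. The entropy inequality bounds the mean of $\sum_iZ_i$ by $4K$ under both $\mu$ and $\nu$. ∎

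A sequential sampler does not evaluate $f$. We estimate $f$ by sequential importance sampling, and reverse the estimator by planting a sample, as in [2].

**Lemma 7 (Weights).** For $0<\zeta<1$ there is a routine, running in time $\mathrm{poly}(n,k,e^{K/\zeta})$, that maps $v\in\Omega$ to a point $y$ and weights $w,w'\ge0$. For uniform $v$:

1. After the outcomes are reweighted by $w$, the pair $(y,v)$ is a sample of $\nu$ with its labels. Given $y\sim\nu$, one can sample $(v,w)$ from this reweighted law in the same time.
2. $\mathbb E|w-f(v)|\le\zeta$ and $\mathbb E|w'-f(v)|\le\zeta$, and always $w'\le e^{O(K/\zeta)}$.

*Proof.* We first describe a single run, with $L=nk$. At step $i$, draw and label $L$ samples from $\nu_i|y_{<i}$. Suppose $L_i$ of them have label $v_i$, and let $y_i$ be a random one of these. The run has weight $W=\prod_i(kL_i/L)$. If some $L_i=0$, it stops with weight zero.

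The factor $kL_i/L$ cancels the probabilities $1/k$ of choosing $v_i$ and $1/L_i$ of choosing $y_i$. So after reweighting, $y_i$ is a uniformly chosen one of $L$ independent samples, and $v_i$ is its label. This proves Part 1 for one run: given $y$, label it and draw $L-1$ other samples at each step. In particular, $\mathbb E[W|v]=f(v)$.

Let $P_i$ be the law of the $i$th label given $y_{<i}$. Under the reweighted law, Jensen's inequality gives

$$\mathbb E\ln(kL_i/L)\le\mathbb E\ln\big(kP_i(v_i)+k/L\big)\le\mathbb E\,D(P_i)+k/L.$$

Summing, and using data processing and the chain rule, we get $\mathbb E[W\ln W]\le K+1$ under the original law. For $\ln\tau=4(K+2)/\zeta$ it follows that $\mathbb E[W1_{W>\tau}]\le\zeta/4$.

Now make $\lceil(2\tau/\zeta)^2\rceil$ independent runs. Let $w$ be the average of $W$, and let $w'$ be the average of $W1_{W\le\tau}$. Take $y$ from a run chosen in proportion to its weight. A variance bound for $w'$ gives Part 2. After reweighting by $w$, one uniformly chosen run is reweighted and the others are ordinary runs at the same $v$. This gives Part 1. ∎

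### 3.3 A Good Sweep with Little Information

The next lemma is a discrete form of displacement convexity. Related inequalities for Knothe-type couplings appear in [10, 17]. Here the coupling must be optimal.

**Lemma 8 (Entropy of Hybrids).** For any cost on $\Omega$ that is a sum over coordinates, there is an optimal coupling $(X,Y)$ of $1$ and $f$ such that

$$H(Y_A,X_{A^c})\ge H(Y)\qquad\text{for every }A\subseteq[n].$$

*Proof.* Choose an optimal coupling of maximum entropy, and put $Z_A=(Y_A,X_{A^c})$. Resample $X_A$ and $Y_{A^c}$ independently given $Z_A$. This preserves the laws of $(X,Y_A)$ and $(Y,X_{A^c})$, and hence both marginals and the cost. By maximality, $X_A$ and $Y_{A^c}$ were already conditionally independent. Thus

$$H(Z_A)=H(X,Y_A)+H(Y,X_{A^c})-H(X,Y).$$

Add the same identity for $A^c$. Submodularity gives $H(X,Y_A)+H(X,Y_{A^c})\ge H(X,Y)+H(X)$, and likewise with $X$ and $Y$ exchanged. Therefore

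$$H(Z_A)+H(Z_{A^c})\ge H(X)+H(Y).$$

Since $X$ is uniform, $H(Z_{A^c})\le H(X)$. ∎

**Lemma 9 (Low-Information Sweep).** Let the costs be regular, let $4\beta\le\gamma<1$, and put $t=\gamma^{1/(1-\alpha)}$. Order the coordinates uniformly at random. There is a coupling $\pi^*$ of $1$ and $f$, depending on the order, with

$$J(\pi^*)\le T(1,f)+O(\gamma K),\qquad \mathbb E\,D(\pi^*)\le 2K/t .$$

*Proof.* Take $(X,Y)$ from Lemma 8 before choosing the order. Put $m=\lfloor tn\rfloor$. Obtain $X'$ from $X$ by replacing its last $m$ coordinates with fresh uniform values. Let $a_i,b_i$ be the conditional laws of the coupling $(X',Y)$.

Define $\pi^*$ by drawing $v\sim f$ and then $u_i\sim a_i(\cdot|\omega_i)$ for $i=n,\dots,1$. By backward induction it has the same hybrids as $(X',Y)$.

The first $n-m$ steps of the sweep cost at most $\sum_i\mathbb E\,\bar c_i(X_i,Y_i)=T(1,f)$. In the remaining steps, $a_i=1$ and $b_i$ is the law of $Y_i$ given $Y_{<i}$. By (1) and the chain rule, these steps cost at most $\gamma K+O(\gamma^{-\alpha/(1-\alpha)})m\kappa=O(\gamma K)$.

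Next, $D(\pi^*)=D(f)+\sum_{i\le n-m}\int D(a_i)\,d\pi^*$. We bound the sum by the averaging argument used in correlation rounding [16]. Fix $i\le n-m$ and the set $A$ of the first $i-1$ coordinates. For $0\le r\le n-i$, put

$$e_r=\ln k-\mathbb E\,H(X_j\mid Y_A,X_B),$$

where $j\in A^c$ and the $r$-element set $B\subseteq A^c\setminus\{j\}$ are uniformly random.

The $e_r$ are nonnegative and nondecreasing. By the chain rule and Lemma 8, their sum is at most $n\ln k-H(Z_A)\le K$. Given $A$, the expected $i$th term is $e_{n-m-i}$, which is therefore at most $K/(m+1)$. Summing over $i$ gives at most $K/t$. ∎

### 3.4 Linearizing the Sweep Cost

For a regular cost $\bar c_i$ and $V\ge1$, let $\mathcal P_i$ be the convex set of pairs of functions $\phi,\psi:\mathbb Z_k\to[-\beta,\beta]$ such that

$$\phi(j)+\psi(j')\le\bar c_i(j,j')\ \text{ for all }j,j',\qquad |\mathbb E\phi|,\ |\mathbb E\psi|,\ \mathbb E\phi^2,\ \mathbb E\psi^2\le V\kappa .$$

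Put $\Theta(a,b)=\max_{\mathcal P_i}\big(\langle\phi,a\rangle+\langle\psi,b\rangle\big)$. Weak duality gives $0\le\Theta\le T$.

**Lemma 10 (Linearization).** For $0<\theta<1$ there are $V,\Lambda\le(2/\theta)^{O(1)}$, with $\Lambda\ge1/\theta$, such that the following holds when $\beta\le1/V$. If $(\phi,\psi)\in\mathcal P_i$ attains $\Theta(a,b)$ up to an error $e$, then all distributions $a',b'$ satisfy

$$T(a',b')\le\langle\phi,a'\rangle+\langle\psi,b'\rangle+e+\theta\kappa+\tfrac\theta2\big(D(a')+D(b')\big)+\tfrac\Lambda2\big(D(a',a)+D(b',b)\big).$$

*Proof.* We show that for all distributions, and for either member $\phi$ of any pair in $\mathcal P_i$,

$$T(a,b)\le\Theta(a,b)+\theta\big(\kappa+D(a)+D(b)\big), \tag{3}$$

$$|\langle\phi,a'-a\rangle|\le\theta\big(\kappa+D(a')\big)+\tfrac{V+2}{\theta}D(a',a). \tag{4}$$

The lemma follows from these with $\theta/6$ in place of $\theta$. Apply (3) at $(a',b')$. Then use (4) to pass from $\Theta(a',b')$ to $\Theta(a,b)$, and once more to return from $(a,b)$ to $(a',b')$.

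*Proof of (3).* Below, $C_1,C_2$ are at most $(2/\theta)^{O(1)}$. Put $h=D(a)+D(b)$. By (1) and the triangle inequality, $T(a,b)\le\theta h/2+C_1\kappa$. If $h\ge2C_1\kappa/\theta$, we are done. Otherwise $T(a,b)$, $T(1,a)$ and $T(1,b)$ are all at most $C_2\kappa$.

Put $s=(\theta/(2pC_2))^p$, $a^\circ=(1-s)a+s$ and $b^\circ=(1-s)b+s$. By convexity, $T(a,a^\circ)$ and $T(b,b^\circ)$ are at most $sC_2\kappa$. The triangle inequality for $T^{1/p}$ gives

$$T(a,b)\le T(a^\circ,b^\circ)+2pC_2s^{1/p}\kappa=T(a^\circ,b^\circ)+\theta\kappa.$$

Take optimal dual potentials $\phi,\psi$ for $(a^\circ,b^\circ)$, each the $\bar c_i$-transform of the other, with $\mathbb E\phi=0$. Both have oscillation at most $\beta$, and both take values in $[-\beta,\beta]$. The number $m=-\mathbb E\psi$ is nonnegative, and

$$0\le T(a^\circ,b^\circ)=(1-s)\big(\langle\phi,a\rangle+\langle\psi,b\rangle\big)-sm .$$

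It follows that $\langle\phi,a\rangle+\langle\psi,b\rangle\ge T(a^\circ,b^\circ)$ and $m\le C_2\kappa/s$.

Weak duality for the pair $(1+\phi/2,\,1)$, together with (1) at parameter $1$, gives

$$\tfrac12\mathbb E\phi^2-m\le\tfrac14\mathbb E\phi^2+O(\kappa).$$

The same argument with the pair $(1,\,1+(\psi+m)/2)$ bounds $\operatorname{Var}\psi$. So $(\phi,\psi)\in\mathcal P_i$ for a suitable $V\le(2/\theta)^{O(1)}$, which proves (3).

*Proof of (4).* Put $r=\|\sqrt{a'}-\sqrt a\|_2$, so that $r^2\le D(a',a)$. By Cauchy–Schwarz,

$$|\langle\phi,a'-a\rangle|\le r\,\big\|\phi\,(\sqrt{a'}+\sqrt a)\big\|_2\le r\big(2\sqrt{V\kappa}+2\beta\sqrt{D(a')}+\beta r\big).$$

Now apply the arithmetic–geometric mean inequality. ∎

### 3.5 Fitting the Marginals

We use stochastic dual ascent, as in [9, 12]. Given a function $\tilde f\ge0$ on $\Omega$, put

$$\operatorname{err}(\pi)=\|\rho_0-1\|_1+\|\rho_n-\tilde f\|_1 .$$

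Write $(g\oplus h)(u,v)=g(u)+h(v)$.

**Lemma 11 (Marginal Fitting).** Let $R>0$ be a function on $\Omega^2$, with $\|R\|_2\le B$ and $\tilde f\le B$, where $B\ge1$. There are random functions $g,h:\Omega\to[-K,K]$ such that, for $\pi=Re^{g\oplus h}$, the nonnegative quantity

$$\operatorname{gap}=K\operatorname{err}(\pi)-\langle g,1-\rho_0\rangle-\langle h,\tilde f-\rho_n\rangle$$

has expectation at most $\zeta$. A value of $g$ or $h$ is computed with $\mathrm{poly}(n,B,e^K,1/\zeta)$ operations and evaluations of $R$ and $\tilde f$.

*Proof.* Consider the concave function

$$\mathcal D(g,h)=\langle g,1\rangle+\langle h,\tilde f\rangle-\mathbb E[Re^{g\oplus h}]$$

on the box $|g|,|h|\le K$. Its gradient is $(1-\rho_0,\tilde f-\rho_n)$. For a uniform pair $(u^j,v^j)$, an unbiased estimate of the gradient is

$$\Big(1-R(\cdot,v^j)e^{g(\cdot)+h(v^j)},\ \ \tilde f-R(u^j,\cdot)e^{g(u^j)+h(\cdot)}\Big).$$

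Its expected squared norm is $O(B^2e^{4K})$, and the box has diameter $O(K)$. Run $M$ steps of projected stochastic gradient ascent. The average iterate has suboptimality $\delta$ with $\mathbb E\delta=O(KBe^{2K}/\sqrt M)$, by Appendix A.

The gap is the largest increase of the linearization of $\mathcal D$ over the box. Along any segment in the box, parametrized by $[0,1]$, the second derivative of $\mathcal D$ is at least $-L$, where $L=16K^2Be^{2K}$. Moving a fraction $\min(1,\operatorname{gap}/L)$ towards the maximizer shows that $\operatorname{gap}\le2\delta+\sqrt{2L\delta}$. So a polynomial $M$ suffices.

Projection onto the box is pointwise clipping. We can therefore tabulate all iterates at the $2M$ sampled points with $O(M^2)$ evaluations. Given this table, the iterates at any other point take $O(M)$ evaluations. ∎

## 4 Algorithmic Transport for Products

**Theorem 12 (Main Result).** Fix $p\ge1$ and $0<\alpha<1$. For every $0<\gamma<1$ there is $F\le(2/\gamma)^{O(1)}$ with the following property. Let $(\mu,c)$ be $(\alpha,q)$-tame, and let $\mathrm{KL}(\nu,\mu)\le K$ with $1\le K\le n/F$. Given $q$, $K$, samplers for the $\mu_i$, and a sequential sampler for $\nu$, there is a reversible transport from $\mu$ to $\nu$ with expected running time $(nqe^K)^F$ and cost at most

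$$T(\mu,\nu)+\gamma\,n^{1-\alpha}K^\alpha .$$

*Proof.* We prove the bound with $O(\gamma^{1-\alpha})$ in place of $\gamma$. Rescaling $\gamma$ then gives the theorem. The iteration below is mirror descent under relative smoothness [3, 5, 11], and Lemma 10 supplies the smoothness.

**Parameters.** Put $t=\gamma^{1/(1-\alpha)}$ and $\theta=\gamma t$, and take $V,\Lambda$ from Lemma 10. Set

$$S=\lceil\Lambda/\theta\rceil,\qquad\zeta=\gamma/\Lambda,\qquad B=e^{CS^2VK/\zeta},\qquad N=\lceil nB^3/\gamma\rceil^2,$$

where $C$ is a large constant. Taking $F$ large ensures that $1/n\le\gamma$, that $\beta\le\min(1/V,\,1/(8S),\,\gamma^p/4)$, and that Lemma 6 applies.

**Estimating Hybrids.** Given a positive function $\pi$ on $\Omega^2$, draw uniform shifts $\xi^1,\dots,\xi^N\in\Omega$. Let $\hat\pi$ put mass $\pi(u,u+\xi^j)/(Nk^n)$ on the pair $(u,u+\xi^j)$, for every $u$ and $j$. Its hybrids are

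$$\hat\rho_i(z)=\frac1N\sum_j\pi\big(z-\xi^j_{\le i},\ z+\xi^j_{>i}\big),$$

where the omitted coordinates of a shift are zero. This is an unbiased estimate of $\rho_i(z)$, and

$$\mathbb E\|\hat\rho_i-\rho_i\|_2\le\|\pi\|_2/\sqrt N. \tag{5}$$

The conditional laws of $\hat\pi$ in one context can be computed exactly with $2kN$ evaluations of $\pi$.

**The Algorithm.** The following setup is independent of the input. Its functions are evaluated recursively, only where needed.

1. Draw the points of Section 3.2 and a random order of coordinates for all sweeps. Let $\tilde f(v)$ be the weight $w'$ from an independent call to Lemma 7 at $v$, drawn on first use and stored.
2. Put $\pi_0=1$. For $s=0,\dots,S-1$:
   - Form $\hat\pi_s$ with fresh shifts.
   - For each $i$ and context $\omega$, choose $(\phi_{i,\omega},\psi_{i,\omega})\in\mathcal P_i$ attaining $\Theta$ for the conditional laws of $\hat\pi_s$, up to error $\gamma/(nB)$. Use a deterministic convex programming algorithm. Put
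   $$G_s(u,v)=\sum_i\big[\phi_{i,\omega_i}(u_i)+\psi_{i,\omega_i}(v_i)\big].$$
   - Put $R_s=\exp\big((\Lambda\ln\pi_s-G_s)/(\Lambda+\theta)\big)$. Obtain $g,h$ from Lemma 11 for $R_s$, and put $\pi_{s+1}=R_se^{g\oplus h}$.
3. Choose $s\in\{1,\dots,S\}$ uniformly, and form $\hat\pi=\hat\pi_s$ with fresh shifts.

On input $x$, compute its labels $u$ and continue with probability $\min(1,\hat\rho_0(u))$. Run the sweep of $\hat\pi$ from $u$ to obtain $v$. Call Lemma 7 afresh at $v$ to obtain $(y,w)$. Output $y$ with probability $\min(1,w/\hat\rho_n(v))$. In all other cases, fail.

**Transportation.** Let $\Gamma$ be the measure on $(u,v)$ produced by the sweep started from $\hat\rho_0$. The successful runs have measure $\Gamma$, extended by the conditional laws of $x$ given $u$ and of $(y,w)$ given $v$, and multiplied by

$$\min\big(1,1/\hat\rho_0(u)\big)\cdot\min\big(1,w/\hat\rho_n(v)\big).$$

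The backward algorithm receives $y\sim\nu$ and samples $(v,w)$ by Lemma 7. It continues with probability $\min(1,\hat\rho_n(v)/w)$ and sweeps backwards to $u$. It accepts with probability $\min(1,1/\hat\rho_0(u))$. Finally it samples each $x_i$ given its label by rejection, in $k$ expected trials.

This produces the same measure, so we have a partial transport. Given the setup, its $\bar c$-cost on labels is at most $J(\hat\pi)$. Its failure probability is at most

$$\|\hat\rho_0-1\|_1+\mathbb E|\hat\rho_n(v)-w|,\qquad v\text{ uniform}. \tag{6}$$

**Moments.** Every $\pi_s$ is Markov, since each term of $G_s$ is a function of a single $z_i$.

To bound exponential moments of $G_s$, we split it into a forward and a backward sum, as in [13]. Let $(u,v)$ be uniform and $|\tau|\le4S$. In each context, $\mathbb E\,e^{2\tau\psi_{i,\omega}}\le1+O(S^2V\kappa)$, and the same holds for $\phi_{i,\omega}$. Reveal $u,v_1,\dots,v_n$ for the sum of the $\psi$-terms, and $v,u_n,\dots,u_1$ for the sum of the $\phi$-terms. Cauchy–Schwarz then gives $\mathbb E\,e^{\tau G_s}\le e^{O(S^2VK)}$.

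Both $\ln\pi_s$ and $\ln R_s$ are combinations of at most $S$ functions $-G_r$, with coefficients in $[0,1]$, plus a function bounded by $2SK$. By Hölder's inequality, for every outcome of the setup,

$$\|\pi_s\|_4,\ \ \|1/\pi_s\|_4,\ \ \|R_s\|_4\ \le B. \tag{7}$$

Also $\tilde f\le B$, so Lemma 11 applies.

**The Cost.** Condition on the points being good. Let $e_i(\omega)$ be the error with which the chosen potentials attain $\Theta$ for the true conditional laws $a_i,b_i$ of $\pi_s$. Then

$$e_i\le\gamma/(nB)+2\beta\big(\|\hat a_i-a_i\|_1+\|\hat b_i-b_i\|_1\big).$$

We have $\|\hat a_i-a_i\|_1\le2\,\mathbb E[|\hat\rho_{i-1}-\rho_{i-1}|\mid\omega]\big/\mathbb E[\pi_s\mid\omega]$, where the conditional expectations are uniform. A similar bound holds for $b_i$. Hölder's and Jensen's inequalities, with (5) and (7), show that $\mathcal E_s=\sum_i\int e_i\,d\pi_{s+1}$ satisfies

$$\mathbb E\,\mathcal E_s\le\gamma+O(nB^3/\sqrt N)=O(\gamma).$$

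Define

$$\mathcal F_s(\pi)=\langle G_s,\pi\rangle+\Lambda D(\pi,\pi_s)+\theta D(\pi).$$

Integrate Lemma 10 against $\pi_{s+1}$ and sum over $i$. Apply (2) with the Markov measures $\pi_s$ and $1$. Since $\pi_{s+1}$ has mass at most $1+\operatorname{err}(\pi_{s+1})$, we get

$$J(\pi_{s+1})\le\mathcal F_s(\pi_{s+1})+\theta K\big(1+\operatorname{err}(\pi_{s+1})\big)+\mathcal E_s. \tag{8}$$

The gradient of $\mathcal F_s$ at $\pi_{s+1}$ is $(\Lambda+\theta)(g\oplus h)$. For $\pi^*$ from Lemma 9, we therefore have the identity

$$\mathcal F_s(\pi^*)=\mathcal F_s(\pi_{s+1})+(\Lambda+\theta)\big[\langle g\oplus h,\pi^*-\pi_{s+1}\rangle+D(\pi^*,\pi_{s+1})\big].$$

The inner product is at least $K\operatorname{err}(\pi_{s+1})-\operatorname{gap}-K\|f-\tilde f\|_1$. Weak duality gives $\langle G_s,\pi^*\rangle\le J(\pi^*)$. Combining these facts with (8),

$$\mathbb E\big[J(\pi_{s+1})+\Lambda K\operatorname{err}(\pi_{s+1})\big]\le\mathbb E\big[J(\pi^*)+\theta D(\pi^*)+\Lambda D(\pi^*,\pi_s)-\Lambda D(\pi^*,\pi_{s+1})\big]+O(\gamma K).$$

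Average over $s$. The last two divergences telescope to at most $(\Lambda/S)D(\pi^*)\le\theta D(\pi^*)$. By Lemma 9, the randomly chosen iterate satisfies

$$\mathbb E\big[J(\pi_s)+\Lambda K\operatorname{err}(\pi_s)\big]\le T(1,f)+O(\gamma K). \tag{9}$$

By (1), the Knothe–Rosenblatt coupling gives $T(1,f)=O(K)$. Hence $\mathbb E\operatorname{err}(\pi_s)=O(\gamma)$. By (5), (6) and Lemma 7, the failure probability is $O(\gamma)$.

Optimal dual potentials can be taken bounded by $\beta$. Consequently

$$|J(\hat\pi)-J(\pi_s)|\le2\beta\sum_i\|\hat\rho_i-\rho_i\|_1,$$

and the right side has expectation $O(\gamma)$.

Now apply Lemma 6 and the triangle inequality twice: once to bound $T(1,f)$, and once to pass from labels back to $x$ and $y$. Recall that $\beta^2T(\mu,\nu)\le K$ and $\beta^{1/p}\le\gamma$. The partial transport has $\tilde c$-cost at most $\beta^2T(\mu,\nu)+O(\gamma K)$.

The event that the points are not good adds at most $1/n$ to the failure probability. It adds at most $\beta$ to the $\tilde c$-cost, since $\tilde c\le n\beta$. By Part 2 of Lemma 6, the $c$-cost is at most

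$$T(\mu,\nu)+O(\gamma)\,n^{1-\alpha}K^\alpha,$$

and the failure probability is $\eta=O(\gamma)$.

Finally, apply Lemma 5. Conditioning on an event of probability $\eta$ gives $\mathrm{KL}(\mu',\mu)\le\ln(1/\eta)$ and $\mathrm{KL}(\nu',\mu)\le(K+\ln2)/\eta$. The additional cost is $O(\eta^{1-\alpha}n^{1-\alpha}K^\alpha)$, as required.

**Running Time.** Evaluating $\pi_{s+1}$ takes $\mathrm{poly}(n,k,B)$ operations and evaluations of $\pi_s$. The recursion has depth $S$, and the sweep evaluates $\pi_s$ at $O(nkN)$ points. Both $S$ and $(\ln B)/K$ are at most $(2/\gamma)^{O(1)}$. Lemma 5 adds a polynomial factor. ∎

## 5 Algorithmic Transport for the Gaussian Measure

The cost $\ell_2^2$ has $\alpha=1$. We reduce it to $\ell_p^p$ in a higher dimension, with $p$ slightly below $2$.

**Theorem 13 (Nearly Optimal Oracle-Set Transport).** For every $\gamma>0$ there is $F$ with the following property. Given $\varepsilon\le1/2$ and a membership oracle for a set $\mathcal S$ with $\Phi^n(\mathcal S)\ge\varepsilon$, there is a reversible transport from $\Phi^n$ to $\nu=\Phi^n|\mathcal S$ with expected running time $(n/\varepsilon)^F$ and

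$$\mathbb E\|x-y\|_2^2\le T_{\ell_2^2}(\Phi^n,\nu)+\gamma\ln(1/\varepsilon).$$

*Proof.* Put $K=\ln(e/\varepsilon)\le3\ln(1/\varepsilon)$ and $T=T_{\ell_2^2}(\Phi^n,\nu)\le2K$. We will choose $\zeta>0$ small in terms of $\gamma$, and then $p\in[4/3,2)$ close to $2$.

**Softening the Target.** Let $\nu^\circ$ have Gaussian density proportional to $1_{\mathcal S}+\zeta\varepsilon$. It is a mixture of $\nu$ and $\Phi^n$, so $\mathrm{KL}(\nu^\circ,\Phi^n)\le K$ and $T_{\ell_2^2}(\Phi^n,\nu^\circ)\le T$. Moreover, $\nu^\circ(\mathcal S)\ge1-\zeta$ and $\nu^\circ|\mathcal S=\nu$.

**The Embedding.** Take $m$ vectors forming a $4$-wise independent family in $\{\pm1\}^n$. Such a family of size $O(n^2)$ is explicit [1]. Repeat it as needed so that Theorem 12 applies in dimension $m$.

Let $M$ have these vectors, divided by $\sqrt m$, as its rows. Then $\|Mx\|_2=\|x\|_2$ and $\|Mx\|_4^4\le(3/m)\|x\|_2^4$. Hölder interpolation bounds $M$ as a map from $\ell_2$ to $\ell_{p/(p-1)}$. By duality,

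$$\|M^{\top}z\|_2^p\le(3/m)^{1-p/2}\|z\|_p^p. \tag{10}$$

Lift a point $x$ to $\tilde x=Mx+(I-MM^\top)g$, where $g\sim\Phi^m$. The lift of $\Phi^n$ is $\Phi^m$, and the lift of $\nu^\circ$ has divergence at most $K$ from it. Rejection sampling gives a sequential sampler for this lifted target, with $O(1/(\zeta\varepsilon))$ expected trials at every prefix.

Using the same $g$ in both lifts shows that their optimal $\ell_p^p$ cost is at most $m^{1-p/2}T^{p/2}$. Apply Theorem 12 to the lifts and project by $M^\top$. By (10), this gives a reversible transport from $\Phi^n$ to $\nu^\circ$ with

$$\mathbb E\|x-y\|_2^p\le3^{1-p/2}\big(T^{p/2}+\zeta K^{p/2}\big)\le6K^{p/2}.$$

**The Cost.** Declare failure if $y\notin\mathcal S$ or $\|x-y\|_2>\sqrt K/\zeta$. This is a partial transport to $\nu$. Its backward algorithm first continues with probability $\nu^\circ(\mathcal S)$, by testing an independent sample of $\nu^\circ$. It then runs the reverse transport and checks the distance.

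The failure probability is $\eta\le7\zeta$. The $\ell_2^2$ cost is at most

$$K\,\zeta^{p-2}\,3^{1-p/2}\big((T/K)^{p/2}+\zeta\big).$$

Since $T/K\in[0,2]$, this is at most $T+2\zeta K$ once $p$ is close enough to $2$ in terms of $\zeta$.

Now apply Lemma 5. Rejection gives a sequential sampler for $\nu$ with at most $1/\varepsilon$ expected trials on a prefix drawn from $\nu$. Both residual distributions have divergence at most $K+\ln(1/\eta)$ from $\Phi^n$. By Talagrand's inequality, completion costs $O(\zeta\ln(1/\zeta))K$. Choosing $\zeta$ small finishes the proof. ∎

## 6 Lower Bounds

**Theorem 14 (Query Lower Bounds).** There is $c_0>0$ such that the following holds for algorithms that transport $\mu$ to every $\nu$ with $\mathrm{KL}(\nu,\mu)\le K$, given a sequential sampler for $\nu$.

1. Let $\mu$ be uniform on $\{\pm1\}^n$, with Hamming cost. Let $K\ge1$, $\gamma\le c_0$ and $K/\gamma^2\le c_0n$. Guaranteeing cost $T(\mu,\nu)+\gamma\sqrt{nK}$ requires $\exp(c_0K/\gamma^2)$ expected queries on some $\nu$.
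2. Let $\mu=\Phi^n$, with cost $\ell_2^2$ and $K=1$. For large $n$, guaranteeing cost $T(\mu,\nu)+1/20$ requires $e^{c_0n}$ expected queries on some $\nu$.

*Proof.* In both parts the target depends on a table $H$ of independent uniform vectors $H(u)\in\{\pm1\}^m$. Each query can be answered by revealing at most one entry. We also reveal the entry indexed by the output. If $Q$ is the expected number of queries, averaged over $H$, then at most $Q+1$ entries are revealed on average. Each new entry is independent of the input and of everything seen before.

*Part 1.* Choose $\eta=2^{-\ell}\in[200\gamma^2,400\gamma^2)$. Put

$$L=K/\eta,\qquad r=\lceil2L+2\log_2n\rceil,\qquad m=n-\ell-r,\qquad b=\sqrt{L/m}.$$

For small $c_0$ we have $m\ge n/2$ and $b\le1$.

Write $y=(y',u,v)$, with blocks of lengths $\ell,r,m$. Under $\nu$, the first two blocks are uniform. Call $y$ *active* if $y'$ is all ones. In that case the bits $v_j$ are independent with means $bH(u)_j$. Otherwise $v$ is uniform. Then $\mathrm{KL}(\nu,\mu)\le\eta mb^2=K$.

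Given activity, the marginal law of $v$ has expected $\chi^2$-divergence at most $2^{-r}(1+b^2)^m\le n^{-2}$ from uniform. To transport $\mu$ to $\nu$, keep inactive inputs unchanged. For active inputs, keep $y'$, couple the last block maximally with this marginal, and draw $u$ given $v$. Thus, for small $c_0$,

$$\mathbb E_H\,T(\mu,\nu)\le\eta(r+1)\le\gamma\sqrt{nK}.$$

Let $x''$ be the last block of the input, and put $\lambda=bm/2$. By Hoeffding's inequality, each newly revealed entry satisfies

$$\mathbb E\big(\langle H(u),x''\rangle-\lambda\big)_+\le2\sqrt m\,e^{-L/8}.$$

Here the inner product is the ordinary one. Twice the Hamming cost is at least $1_{\rm active}\langle H(u),v-x''\rangle$. The output has law $\nu$, so $\mathbb E[1_{\rm active}\langle H(u),v\rangle]=\eta bm$. Summing the displayed bound over revealed entries gives

$$4\gamma\sqrt{nK}\ \ge\ \tfrac12\eta bm-2(Q+1)\sqrt m\,e^{-L/8}.$$

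Since $\tfrac12\eta bm=\tfrac12\sqrt{\eta Km}\ge5\gamma\sqrt{nK}$, we obtain $Q+1\ge(\gamma/2)e^{L/8}$. As $L\ge K/(400\gamma^2)$, the claim follows for small $c_0$.

*Part 2.* Put $m=n-1$. The first coordinate of $\nu$ is Gaussian. Call $y$ *active* if this coordinate lies in the lower tail of probability $1/m$. Split that tail into $N$ intervals of equal probability, indexed by $u$. If $y$ is active, its other coordinates are Gaussians conditioned to have signs $H(u)$. Otherwise they are standard Gaussians. Then $\mathrm{KL}(\nu,\mu)=\ln2$.

As $N\to\infty$ with $n$ fixed, the law of large numbers shows that $\nu$ converges weakly to $\Phi^n$ in probability. The law of $\|y\|_2$ does not change. Hence $\mathbb E_H\,T(\mu,\nu)\to0$.

For a standard Gaussian $g$ we have $\mathbb E\min(g^2,1)>0.51$. So, except with probability $e^{-\Omega(m)}$, the input satisfies $\sum_{j\ge2}\min(x_j^2,1)\ge m/2$. For such an input, Hoeffding's inequality shows that a fresh sign pattern can be reached at cost below $m/8$ with probability at most $e^{-m/32}$. The algorithm's expected cost is therefore at least

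$$\frac m8\Big(\frac1m-e^{-\Omega(m)}-(Q+1)e^{-m/32}\Big).$$

For large $N$ this must be at most $1/16$, which forces $Q\ge e^{c_0n}$. ∎

## Appendix A: Borrowed Results

**Theorem A.1 (Main Result of [6]).** Let $\mu$ and $c$ be as in Section 2, and let $\sigma$ have a sequential sampler. For every $k$ there is a reversible transport from $\mu$ to $\sigma$ with running time $\mathrm{poly}(nk)$ and cost at most

$$\Big(\Delta(\mu,\sigma)^{1/p}+2\big(\textstyle\sum_iT_k^{\rm Em}(\mu_i)\big)^{1/p}\Big)^p .$$

It calls the sampler at most $k$ times on each prefix of one sample of $\sigma$. The two directions give the same coupling, since at each coordinate both select a uniform edge of an optimal matching between two samples of size $k$.

**Gaussian Inequalities.** Talagrand's inequality [18] states that $T_{|\cdot|^2}(\Phi,\sigma)\le2\,\mathrm{KL}(\sigma,\Phi)$. It implies $T_{|\cdot|^p}(\Phi,\sigma)\le(2\,\mathrm{KL}(\sigma,\Phi))^{p/2}$ for $1\le p\le2$, and $\Delta_{\ell_2^2}(\Phi^n,\sigma)\le2\,\mathrm{KL}(\sigma,\Phi^n)$. For the same range of $p$, [8] gives $T_k^{\rm Em}(\Phi)=O(k^{-1/2})$.

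**Divergence Inequalities.** The entropy inequality is $\mathbb E_\nu X\le\mathrm{KL}(\nu,\mu)+\ln\mathbb E_\mu e^X$. For probability densities, $\|\sqrt{a'}-\sqrt a\|_2^2\le D(a',a)$ and $D(a)\le\operatorname{Var}a$.

**Stochastic Gradient Ascent [14].** Consider a concave function on a compact convex Euclidean set of diameter at most $d$. Suppose unbiased gradient estimates have expected squared norm at most $L^2$. After $M$ projected steps of size $d/(L\sqrt M)$, the average iterate has expected suboptimality at most $dL/\sqrt M$.
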